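\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Segre points and the edge surface of a smooth space curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\begin{abstract}
Ranestad and Sturmfels conjectured that the edge surface of a smooth space curve has at most one component which is not a cone. We disprove this in every degree $d\ge5$. We then count the components which are cones. Their vertices are the points from which the curve is projected non-birationally. There are at most $3d-8$ such points, and for even $d\ge126$ the maximum is $d+1$ or $d$, according as $6$ divides $d$ or not. For projections of degree two we find the maximum for every even $d\ge4$: it is $d$, except that it is $10,16,16,40$ for $d=6,8,12,32$.
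\end{abstract}
\maketitle

\section{Introduction}
This article concerns the irreducible components of the edge surface of a space curve.

We work over $\CC$. Let $C\subset\PP^r$, $r\ge3$, be a smooth irreducible non-degenerate curve of degree $d$ and genus $g$. For $p\in\PP^r$, the projection from $p$ induces a covering $\pi_p:C\to\Gamma_p$ of the normalization $\Gamma_p$ of its image. Put $n_p=\deg\pi_p$.

\begin{definition}
We call $p$ a \emph{Segre point} if $n_p\ge2$. It is \emph{double} if $n_p=2$ and \emph{higher} if $n_p\ge3$. It is \emph{outer} if $p\notin C$. The numbers of all, of double, and of higher Segre points are denoted by $s(C)$, $s_2(C)$ and $s'(C)$.
\end{definition}

Let $r=3$. A line joining two points of $C$ is a \emph{stationary bisecant} if the tangent lines at these points meet. Such lines sweep out the \emph{edge surface}, which contains the curved part of the boundary of the convex hull of a real curve. Its components which are cones correspond to the Segre points (Remark \ref{cones}). For an elliptic quartic it consists of four quadric cones. Ranestad and Sturmfels \cite[end of Section 2]{RS} conjectured that, for a smooth irreducible curve, at most one component is not a cone.

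Concerning the cones, B.~Segre \cite{Segre} proved that there are only finitely many outer Segre points. His theorem was revisited by Calabri--Ciliberto \cite{CC}; see also \cite{BV,Noma}. (In \cite{BV} the name ``Segre point'' is reserved for the outer ones.) The edge surface has degree $2(d-3)(d+g-1)$ when counted with multiplicities \cite{RS}. This gives a bound for $s(C)$ of order $d+g$, which can be quadratic in $d$, and we know of no better general bound in the literature. For canonical curves of genus four, the double Segre points are the bielliptic structures, and the sharp bound $10$ is attained by Bring's curve (see \cite{CD,Edge}).

In Section 3 we prove $s(C)\le3d-8$ (Theorem \ref{linear}). In Section 4 we disprove the conjecture of Ranestad and Sturmfels: for each $d\ge5$ there is a smooth curve whose edge surface has $d-3$ components, none of them a cone (Theorem \ref{noncone}). In Section 5 we determine the maximum of $s_2(C)$ in every even degree (Theorem \ref{double}):
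$$\begin{array}{c|ccccc}
d&6&8&12&32&\text{any other even }d\ge4\\ \hline
\max s_2(C)&10&16&16&40&d
\end{array}$$
Section 6 treats curves on cubic surfaces. In Section 7 we determine the maximum of $s(C)$ for every even $d\ge126$, and all curves of such degree with more than $d$ Segre points (Theorem \ref{main}). We do not determine the maximum of $s(C)$ for odd $d$, or for even $d$ with $10\le d\le124$.

Two of our tools are known for plane curves and hypersurfaces. Ramification points of projections were counted by the flex formula for Galois points by Yoshihara \cite{Yoshihara}, and for quasi-Galois points by Fukasawa--Miura--Takahashi \cite[Section 4]{FMT}. Proposition \ref{count} adapts this count to coverings which need not be Galois. Quasi-Galois points are centres of reflections \cite{FMT}, and Miura--Takahashi \cite{MT} used reflection groups to count them for Fermat varieties.

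\section{Preliminaries}
We put
$$\nu=2+\frac{2g-2}{d}.$$
For $x\in C$, let $a_0<a_1<\dots<a_r$ be the vanishing orders at $x$ of the linear forms. Since $C$ is smooth, $a_0=0$ and $a_1=1$.

\begin{fact}[Pl\"ucker's formula, \cite{ACGH}]\label{plucker}
The weights $\sum_i(a_i-i)$ of all points of $C$ add up to $(r+1)(d+r(g-1))$.
\end{fact}

The following are consequences of the bounds of Castelnuovo, Halphen--Gruson--Peskine \cite{GP} and Eisenbud--Harris \cite[Chapter III]{Harris}.

\begin{fact}\label{genus}
\begin{itemize}
\item[(1)] Let $r=3$. Then $\nu\le d/2$. If $C$ lies on no quadric, then $\nu\le d/3+1$. If $d>12$ and $C$ lies on no surface of degree at most three, then $\nu\le d/4+2$.
\item[(2)] Let $r\ge4$. Then $g-1\le d(d-4)/8$, unless $r=4$, $d\ge9$, and $C$ lies on an irreducible surface of degree three. Such a surface is cut out by quadrics.
\end{itemize}
\end{fact}

The invariant ring of a finite complex reflection group is freely generated by homogeneous \emph{basic invariants}, and the product of their degrees is the order of the group. The group $G(m,m,k)$ consists of the $k\times k$ monomial matrices whose non-zero entries are $m$-th roots of unity with product one. It has $m\binom k2$ reflections. Its basic invariants are $x_1\cdots x_k$ and $\sum_ix_i^{jm}$ for $1\le j<k$.

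\begin{fact}[\cite{ST,LT}]\label{groups}
A finite irreducible group of rank $k\in\{2,3,4\}$ generated by reflections of order two is one of the following.
\begin{itemize}
\item[(1)] A \emph{monomial group}: $G(m,m,k)$ with $m\ge2$, or, for even $m$, the group obtained from it by adjoining the $k$ sign changes of a single coordinate. The latter has $m\binom k2+k$ reflections.
\item[(2)] One of three groups of rank two, with at most $30$ reflections.
\item[(3)] A group in the table below, where $N$ is the number of reflections.
\end{itemize}
$$\begin{array}{c|c|c||c|c|c}
&\text{degrees}&N&&\text{degrees}&N\\ \hline
H_3&2,6,10&15&F_4&2,6,8,12&24\\
G_{24}&4,6,14&21&G_{29}&4,8,12,20&40\\
G_{27}&6,12,30&45&H_4&2,12,20,30&60\\
A_4&2,3,4,5&10&G_{31}&8,12,20,24&60
\end{array}$$
\end{fact}

For a three-element subset $I\subset\ZZ/k\ZZ$, let $X(k,I)$ be the bipartite graph on two copies of $\ZZ/k\ZZ$ in which $i$ in the first copy is joined to the elements of $i+I$ in the second. It is a Cayley graph of a dihedral group. The classification of cubic arc-transitive graphs of this kind gives the following.

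\begin{fact}[Maru\v si\v c--Pisanski \cite{MP}]\label{graphs}
If $X(k,I)$ is connected and arc-transitive, then one of the following holds.
\begin{itemize}
\item[(1)] It is $K_{3,3}$, the cube, the Heawood graph or the M\"obius--Kantor graph. Its eigenvalues other than $\pm3$ have absolute value at most $\sqrt3$.
\item[(2)] We have $k\ge13$, and the group of automorphisms preserving the two parts has order $3k$. After relabelling, it acts on either part as the group of maps $i\mapsto u^ji+b$, where $u^2+u+1\equiv0\pmod k$.
\end{itemize}
\end{fact}

\section{Fundamental results}
Let $L=\mathcal O_C(1)$, let $V\subset H^0(L)$ be the space of linear forms, and let $V_p\subset V$ consist of those vanishing at $p$. We first place $C$ on a ruled surface (cf.\ \cite{Noma}).

\begin{lemma}\label{ruled}
Let $p$ be a Segre point. Put $n=n_p$, and put $\varepsilon=0$ if $p\notin C$ and $\varepsilon=1$ if $p\in C$.
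\begin{itemize}
\item[(1)] The ramification divisor of $\pi_p$ has degree $(n-1)(d+\varepsilon)$. Moreover, $d\ge4$ and $g\ge1$.
\item[(2)] The covering $\pi_p$ is also given by a Segre point of the embedding of $C$ by the complete system $|L|$. Distinct points $p$ give distinct points.
\item[(3)] If $V=H^0(L)$, $n=2$ and $p\notin C$, then $C$ is invariant under a reflection of $\CC^{r+1}$ of order two whose $(-1)$-eigenspace is $p$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $L(-\varepsilon p)=\pi_p^*M$, where $M$ is the hyperplane bundle of $\Gamma_p$. Let $e=\deg M\ge2$, so that $d=ne+\varepsilon\ge4$. The blow-up of $\PP^r$ at $p$ is a $\PP^1$-bundle over $\PP^{r-1}$. Its pull-back to $\Gamma_p$ is the ruled surface $X=\PP(\mathcal O\oplus M)$, and $C$ embeds in $X$.

Let $H$ be the pull-back of a hyperplane of $\PP^r$, and let $F$ be a fibre. Then $H^2=e$. Since $C$ meets the exceptional section $\varepsilon$ times, we have the numerical equivalences
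$$C\equiv nH+\varepsilon F,\qquad K_{X/\Gamma_p}\equiv-2H+eF.$$
The ramification degree is therefore $(K_{X/\Gamma_p}+C)\cdot C=(n-1)(d+\varepsilon)$. It exceeds $2n-2$, so $g\ge1$. This proves (1).

The divisor $C-H$ is nef and big. By the Kawamata--Viehweg vanishing theorem, $H^i(X,H-C)=0$ for $i=0,1$. Hence
$$H^0(L)=H^0(X,H)=H^0(M)\oplus\CC.$$
Thus $H^0(M)$ is a hyperplane of $H^0(L)$, and it meets $V$ in $V_p$. The projection defined by this hyperplane is $\pi_p$ followed by the birational map given by $|M|$. This proves (2).

In case (3), the covering involution acts on $L=\pi_p^*M$, and its invariant sections form the hyperplane $H^0(M)=V_p$.
\end{proof}

By (2), we may assume that $C$ is linearly normal whenever we prove an upper bound.

\begin{proposition}\label{count}
We have
$$\sum_p(n_p-1)\le\frac{2(r+1)}{(r-1)(r-2)}\left(1+\frac{r(g-1)}d\right).$$
If $r=3$, the right-hand side equals $6\nu-8$, and every line $\ell$ satisfies
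$$\sum_{p\in\ell}(n_p-1)\le\nu.$$
\end{proposition}

\begin{proof}
Fix $x\in C$, and let $e_p$ be the ramification index of $\pi_p$ at $x$. We claim that $e_p$ and $e_q$ are coprime for $p\ne q$. Since $\dim(V_p\cap V_q)\ge2$, the fields $\CC(\Gamma_p)$ and $\CC(\Gamma_q)$ share a non-constant function. We may take it to be $t^k$ for a formal parameter $t$ at $x$. The completions of the two fields lie between $\CC((t^k))$ and $\CC((t))$, so they are $\CC((t^{e_p}))$ and $\CC((t^{e_q}))$. Since $V_p+V_q=V$, the two fields generate $\CC(C)$. The claim follows.

Suppose that $e_p\ge2$. The vanishing orders of $V_p$ at $x$ are $r$ of the numbers $a_0,\dots,a_r$, and they are mutually congruent modulo $e_p$. So the omitted number is $a_0=0$ or $a_1=1$, and $a_2,\dots,a_r$ are congruent modulo $e_p$. By the claim, they are congruent modulo $E=\prod_pe_p$. Thus $a_i\ge2+(i-2)E$ for $i\ge2$, and the weight of $x$ is at least
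$$\binom{r-1}2(E-1)\ge\binom{r-1}2\sum_p(e_p-1).$$
Summing over $x$, and using Lemma \ref{ruled}(1) and Fact \ref{plucker}, we obtain the first inequality.

Let $r=3$. The projection $C\to\PP^1$ from $\ell$ has degree at most $d$, and it factors through $\pi_p$ for each $p\in\ell$. By the claim, its ramification index at $x$ is divisible by $\prod_{p\in\ell}e_p$. The Hurwitz formula gives $d\sum_{p\in\ell}(n_p-1)\le2g-2+2d$.
\end{proof}

\begin{proposition}\label{high}
If $h^0(L)\ge5$, then $s(C)<d$.
\end{proposition}

\begin{proof}
We may assume that $C$ is linearly normal, so that $r\ge4$, and that $g\ge1$. The bound in Proposition \ref{count} then decreases with $r$. If $g-1\le d(d-4)/8$, it is at most
$$\frac53\left(1+\frac{d-4}2\right)<d.$$
Otherwise $C$ lies on a cubic surface $S\subset\PP^4$ as in Fact \ref{genus}(2). Since $d>6$, $S$ is the intersection of the quadrics containing $C$.

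Let $p$ be a Segre point. If $p\notin S$ and $n_p=2$, the reflection of Lemma \ref{ruled}(3) preserves $S$. The projection of $S$ from $p$ then has even degree dividing three, which is absurd. So $p\in S$ or $n_p\ge3$. A general line joining $p$ to $C$ then contains three points of $S$, and lies in $S$. Hence $S$ is a cone with vertex $p$, and $s(C)\le1$.
\end{proof}

\begin{theorem}\label{linear}
We have $s(C)\le3d-8$. If $d$ is odd, at most $d-1$ Segre points are outer.
\end{theorem}

\begin{proof}
By Lemma \ref{ruled} and Proposition \ref{high}, we may assume that $d\ge4$ and $r=3$. The first assertion follows from Proposition \ref{count} and $\nu\le d/2$.

If $d$ is odd, every outer Segre point is higher. If $C$ lies on a quadric, a higher Segre point must be the vertex of that quadric, so $s'(C)\le1$. Otherwise $2s'(C)\le6\nu-8\le2d-2$ by Fact \ref{genus}(1).
\end{proof}

The bound $3d-8$ is attained for $d=4,6,8$, by Examples \ref{dihedral} and \ref{small}.

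\section{Components which are not cones}
In this section $r=3$.

\begin{remark}\label{cones}
If $p$ is a Segre point, a general line of the cone over $C$ with vertex $p$ is a stationary bisecant, because the tangent plane of the cone is constant along it.

Conversely, suppose that infinitely many stationary bisecants pass through a point $p$. A tangent line of $C$ meets only finitely many others, because the projection from it has finitely many ramification points. So almost all of these bisecants join two points different from $p$, and $p$ is a Segre point. Thus $s(C)$ is the number of components of the edge surface which are cones.
\end{remark}

\begin{theorem}\label{noncone}
Let $d\ge5$, and let $C$ be the smooth rational curve parametrized by $x(t)=(1:t:t^{d-1}:t^d)$. Then the edge surface of $C$ has $d-3$ irreducible components, and none of them is a cone.
\end{theorem}

\begin{proof}
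Put $k=d-1$. For $t,\rho\ne0$, the tangent lines at $x(t)$ and $x(\rho t)$ meet if and only if
$$\det\begin{pmatrix}1&1&1&1\\0&1&k&k+1\\1&\rho&\rho^k&\rho^{k+1}\\0&\rho&k\rho^k&(k+1)\rho^{k+1}\end{pmatrix}=0.$$
The determinant equals $\rho\,\Phi(\rho)$, where
$$\Phi(\rho)=(\rho^k-1)^2-k^2\rho^{k-1}(\rho-1)^2.$$

Write $\rho=e^{2i\theta}$ with $\theta\in\CC$. Then $\Phi=-4\rho^k(\sin^2k\theta-k^2\sin^2\theta)$, so $\rho=1$ is a root of multiplicity four. At a multiple root $\rho\ne1$ we would have $\sin k\theta=\pm k\sin\theta$ and $\cos k\theta=\pm\cos\theta$. These force $\sin\theta=0$, a contradiction. Also $\Phi(0)\ne0$ and $\Phi(-1)\ne0$. Hence the roots other than $1$ are $2k-4$ distinct numbers, forming $d-3$ pairs $\{\rho,\rho^{-1}\}$.

Each pair gives an irreducible surface $E_\rho\supset C$, swept out by the lines joining $x(t)$ and $x(\rho t)$. The edge surface is the union of these surfaces. We show that they are distinct.

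Since $d\ge5$, the only quadric containing $C$ is $Q:x_0x_3=x_1x_2$. The line joining $x(t)$ and $x(\rho t)$ lies in $Q$ only if $(\rho-1)(\rho^k-1)=0$, and this fails for our roots. So this line contains no third point of $C$, and different pairs give different families of lines. An irreducible surface with two one-parameter families of lines is a plane or a quadric, while $E_\rho\ne Q$. Hence the $d-3$ surfaces are distinct.

Finally, $g=0$, so $C$ has no Segre point by Lemma \ref{ruled}(1). By Remark \ref{cones}, no component is a cone.
\end{proof}

\begin{remark}
For even $d\ge6$, the real points of $C$ form a compact curve in the affine space $x_0+x_3\ne0$. Moreover, $\Phi$ is then a difference of two squares in $\mathbb Q[\rho]$, and both factors have roots other than $1$. So the conjecture also fails for compact real curves, even if components are taken over $\mathbb Q$ or $\mathbb R$.
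\end{remark}

There are also counterexamples with a finite automorphism group.

\begin{proposition}
Let $n\ge6$ be even, and let $C$ be the smooth curve
$$x_0^n=x_2^n+x_3^n,\qquad x_1^n=x_2^n-x_3^n.$$
Then at least $n/2-1$ components of its edge surface are not cones.
\end{proposition}

\begin{proof}
The four coordinate points are centres of reflections of order $n$ preserving $C$. The group they generate contains
$$\sigma=\mathrm{diag}(\lambda_0,\dots,\lambda_3)=\mathrm{diag}(1,-1,\zeta,\zeta^{-1}),\qquad\zeta^n=1,\ \zeta\ne\pm1.$$
Put $x_2=1$ and $t=x_3^n$. The tangent line at a general point $x$ is spanned by $x$ and $(b_ix_i)$, where
$$(b_i)=\left(\frac1{t+1},\frac1{t-1},0,\frac1t\right).$$
Both $(b_i)$ and $(\lambda_i)$ have cross-ratio $-1$, so the matrix with rows $(1,b_i,\lambda_i,b_i\lambda_i)$ is singular. This means that the line joining $x$ and $\sigma x$ is stationary. Let $E_\zeta$ be the surface swept out by these lines.

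If they all passed through a point $v$, then $v_i=(\alpha+\beta\lambda_i)x_i$ for suitable $\alpha,\beta$ depending on $x$. Then $C$ would have degree at most three. So $E_\zeta$ is not a cone.

Suppose that $E_\zeta=E_{\zeta'}$. Since $C$ lies on no quadric, the two families of lines agree. Comparing Pl\"ucker coordinates, for general $x\in C$ there is $y\in C$ such that, after scaling,
$$x_ix_j(\lambda_j-\lambda_i)=y_iy_j(\lambda_j'-\lambda_i')\quad\text{for all }i<j.$$
Hence $y=Dx$ in $\PP^3$ for a fixed diagonal matrix $D$. As $D$ preserves $C$, its $n$-th power is scalar. So $|\lambda_j-\lambda_i|/|\lambda_j'-\lambda_i'|$ does not depend on $(i,j)$. Taking $(i,j)=(0,1)$ and $(0,2)$, we get $\zeta'=\zeta^{\pm1}$.
\end{proof}

\section{The number of double Segre points}
From now on $d$ is even, so all double Segre points are outer.

Suppose that $C$ is linearly normal in $\PP^3$. Let $G\subset{\rm GL}(4,\CC)$ be generated by the reflections of Lemma \ref{ruled}(3). If $G\ne1$, then $g\ge1$, so the image of $G$ in ${\rm PGL}(4,\CC)$ is finite. Since all determinants are $\pm1$, $G$ is finite. It has at least $s_2(C)$ reflections.

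We call two forms \emph{independent} if they are algebraically independent on the affine cone $\widehat C$ over $C$.

\begin{lemma}\label{invariants}
Let $H\subset{\rm GL}(4,\CC)$ be a finite reflection group preserving $C$, with basic invariants $f_1,\dots,f_4$ of degrees $d_1,\dots,d_4$.
\begin{itemize}
\item[(1)] If $f_i,f_j$ are independent and $\{i,j,k,l\}=\{1,2,3,4\}$, then $d\ge d_kd_l$.
\item[(2)] An independent pair exists, and each $f_i$ not vanishing identically on $C$ belongs to one.
\item[(3)] If a non-zero linear form $w$ and a form $f$ are not independent, then $f=cw^{\deg f}$ on $C$ for some $c\in\CC$.
\end{itemize}
\end{lemma}

\begin{proof}
A general fibre of $(f_i,f_j):\widehat C\to\CC^2$ has at most $dd_id_j$ points by B\'ezout's theorem. Since $C$ is non-degenerate, this fibre contains an orbit of length $|H|=d_1d_2d_3d_4$. This proves (1). Assertion (2) holds because $f_1,\dots,f_4$ generate a field of transcendence degree two on $\widehat C$. In (3), a weighted homogeneous relation shows that $f/w^{\deg f}$ is algebraic over $\CC$.
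\end{proof}

\begin{lemma}\label{rankthree}
Suppose that $G$ has a monomial factor of rank three, containing $G(m,m,3)$. Then $s_2(C)\le3m+4$. Either $d\ge\min(6m,2m^2)$, or else $d=3m$, $G=G(m,m,3)$, and $C$ is given in suitable coordinates by
\begin{equation}\label{extremal}
xyz=w^3,\qquad x^m+y^m+z^m=cw^m.
\end{equation}
\end{lemma}

\begin{proof}
Besides the $3m$ reflections of $G(m,m,3)$, the only possible reflections of $G$ are the sign changes of $x,y,z,w$. Apply Lemma \ref{invariants} to $G(m,m,3)$, whose degrees on $\CC^4$ are $1,3,m,2m$. Since $w$ belongs to an independent pair, $d\ge3m$.

If $d<\min(6m,2m^2)$, neither $xyz$ nor $x^m+y^m+z^m$ is independent of $w$. As $xyz$ does not vanish identically on $C$, after rescaling $w$ the curve $C$ lies in the complete intersection \eqref{extremal}. By degree, they are equal. No sign change of one coordinate preserves this curve, since $xyz=-w^3$ does not hold on it.
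\end{proof}

\begin{theorem}\label{double}
Let $d\ge4$ be even. The maximum of $s_2(C)$ over all smooth non-degenerate curves of degree $d$ in $\PP^r$, $r\ge3$, is $10,16,16,40$ for $d=6,8,12,32$ respectively, and is $d$ otherwise.
\end{theorem}

\begin{proof}
The examples below attain these values. For the upper bound, we may assume by Proposition \ref{high} that $C$ is linearly normal in $\PP^3$. We decompose $G$ into irreducible factors and use Fact \ref{groups}.

First, suppose that all factors have rank at most two. Then $\CC^4=V_1\oplus V_2$ with $\dim V_i=2$, and $G=G_1\times G_2$ with $G_i\subset{\rm GL}(V_i)$. Each $G_i$ fixes two independent linear forms, so $|G_i|\le d$ by Lemma \ref{invariants}(1). At most half of its elements have determinant $-1$. Hence $G_i$ has at most $d/2$ reflections, and $s_2(C)\le d$.

Next, suppose that there is a factor $H$ of rank three. It fixes a linear form $w$, and $G$ has at most one reflection outside $H$.
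\begin{itemize}
\item If $H$ is monomial, Lemma \ref{rankthree} gives $s_2(C)\le d$, unless $m=2$, $d=8$ and $s_2(C)\le10$.
\item If $H=G_{24}$ or $G_{27}$, Lemma \ref{invariants} gives $d\ge24$ or $d\ge72$. So $s_2(C)\le d$.
\item If $H=H_3$, then $d\ge12$ and $s_2(C)\le16$. If $d<20$, the invariants of degrees $2$ and $6$ are not independent of $w$. Then $C$ lies in a complete intersection of degree $12$, so $d=12$.
\end{itemize}

Finally, suppose that $G$ is irreducible. We again use Lemma \ref{invariants}.
\begin{itemize}
\item Let $G$ be monomial with $m\ge3$. The invariant $x_1x_2x_3x_4$ of $G(m,m,4)$ belongs to an independent pair, so $d\ge2m^2$. The number of reflections is $18$ for $m=3$, and is at most $6m+4\le2m^2$ for $m\ge4$.
\item If $G=A_4$, then $d\ge6$ and $s_2(C)\le10$. If $G=G_{31}$, then $d\ge96>60$.
\item If $G=G_{29}$, then $d\ge32$ and $s_2(C)\le40$. If $d<48$, the invariants of degrees $4$ and $8$ belong to no independent pair. So they vanish on $C$, and $d=32$.
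\end{itemize}

The remaining groups are the monomial groups with $m=2$, and $F_4$ and $H_4$. They have at most $16$, $24$, $60$ reflections respectively, and they preserve a smooth quadric $Q$. If $C\not\subset Q$, Lemma \ref{invariants} applied to $G(2,2,4)$, $F_4$, $H_4$ gives $d\ge16,48,240$ respectively.

Let $C\subset Q\cong\PP^1\times\PP^1$. Reflections exchange the rulings, so $C$ has bidegree $(d/2,d/2)$. In the usual quaternionic models, $G$ contains the left multiplications by the quaternion, binary tetrahedral or binary icosahedral group. This subgroup acts trivially on one factor of $Q$, and through a group of order $4$, $12$ or $60$ on the other. A general fibre of $C$ over the first factor is a union of free orbits. So $d$ is divisible by $8$, $24$ or $120$. Therefore $s_2(C)\le d$, unless $d=8$ and $s_2(C)\le16$.
\end{proof}

In the next two examples $C$ lies on a quadric which misses the centres of the reflections. These centres are therefore double Segre points.

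\begin{example}\label{dihedral}
Let $d=2m\ge4$, and let $C$ be given by
$$xy=\lambda zw,\qquad x^m+y^m=z^m+w^m.$$
The two gradients are independent at the points with $xy=zw=0$. So $C$ is smooth for general $\lambda$, by Bertini's theorem. It is invariant under $(x,y)\mapsto(\zeta y,\zeta^{-1}x)$ and under $(z,w)\mapsto(\zeta w,\zeta^{-1}z)$ whenever $\zeta^m=1$. Hence $s_2(C)\ge d$.
\end{example}

\begin{example}\label{small}
Bring's sextic $\sum x_i=\sum x_i^2=\sum x_i^3=0$, in five variables, admits $10$ transpositions. The smooth octic $\sum x_i^2=\sum x_i^4=0$, in four variables, admits the $16$ reflections of the group of signed permutations.

Let $f_2,f_6$ be the basic invariants of $H_3$ of degrees $2,6$. The curve $w^2=f_2$, $f_6=\lambda w^6$ has degree $12$, and admits the $15$ reflections of $H_3$ and $w\mapsto-w$. Its section by $w=0$ is an icosahedral orbit on a conic, so it consists of $12$ distinct points. By Bertini's theorem the curve is smooth for general $\lambda$.
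\end{example}

\begin{example}\label{forty}
Put $P=x_1x_2x_3x_4$, and let $C$ be given by Maschke's forms \cite{Maschke}:
$$\sum x_i^4-12P=0,\qquad\sum x_i^8+14\sum_{i<j}x_i^4x_j^4+168P^2=0.$$
Let $e_1,e_2$ be the first two elementary symmetric functions of the $u_i=x_i^4$. The equations become $e_1-12P=e_2+26P^2=0$.

We check smoothness. At a singular point with $P\ne0$, scale so that $P=1$. The vectors $(u_i-3)$ and $(u_i(12-u_i)+13)$ are then dependent, so the $u_i$ take at most two values. Also $\prod u_i=1$. The pattern $(a,a,b,b)$ gives $ab=-31$, which is impossible. The pattern $(a,a,a,b)$ gives $3a^2-18a-13=0$ and $3a^4-12a^3+1=0$. The first polynomial is irreducible over $\mathbb Q$, and by Gauss's lemma it does not divide the second. If $P=0$, say $x_4=0$, then $u_1,u_2,u_3$ are distinct and non-zero. The vectors $(u_i)$ and $(u_i^2)$ are then independent, so the point is smooth. Thus $C$ is smooth, with $d=32$ and $g=129$.

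Both forms are invariant under $G(4,4,4)$ and under the reflection $x_i\mapsto x_i-\frac12\sum_jx_j$. We obtain two $G(4,4,4)$-orbits of Segre points with even $n_p$: the $24$ conjugates of $(1:-1:0:0)$ and the $16$ conjugates of $(1:1:1:1)$. Proposition \ref{count} gives $\sum(n_p-1)\le52$, so $n_p=2$ on both orbits.
\end{example}

\section{Curves on cubic surfaces}
A higher Segre point need not come from an automorphism. For curves on a cubic surface, we bound the number of such points by studying them in pairs.

\begin{lemma}\label{factor}
Let $A(x,y)=x^3+\alpha x^2y+\beta xy^2+y^3+(\text{terms of lower degree})$ be irreducible. If $A$ divides $P(x)-Q(y)$ for some non-constant polynomials $P,Q$, then $|\beta|\le\sqrt3$.
\end{lemma}

\begin{proof}
Let $K$ be the function field of $A=0$. The subfield $\CC(x)\cap\CC(y)$ contains $P(x)$. By L\"uroth's theorem it equals $\CC(t)$, where $t$ is a polynomial in $x$. Since $x$ and $y$ have the same poles, $t$ is also a polynomial in $y$. So we may assume $t=P(x)=Q(y)$. Then $P$ and $Q$ have the same degree $k$, where $3k=[K:\CC(t)]$.

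Form the bipartite graph on the conjugates $x'$ of $x$ and the conjugates $y'$ of $y$ over $\CC(t)$, joining $x'$ and $y'$ when $A(x',y')=0$. Its $3k$ edges correspond to the embeddings of $K$ over $\CC(t)$. So the Galois group $\mathcal G$ of the Galois closure is transitive on edges. The stabilizers of $x$ and $y$ generate $\mathcal G$, so the graph is connected.

Put $t=T^k$ and $\omega=e^{2\pi i/k}$. The vertices are Laurent series $x(\omega^jT)$ and $y(\omega^jT)$ with simple poles at $T=\infty$, and $T\mapsto\omega T$ preserves the graph. Hence the graph is $X(k,I)$ for some $I$. Comparing leading terms, the cubic part of $A$ is $\prod_{j\in I}(y-c\omega^jx)$ for a constant $c$, and $|c|=1$. Thus
$$|\beta|=\Bigl|\sum_{j\in I}\omega^j\Bigr|,$$
and this is an eigenvalue of the graph smaller than $3$.

The map $j\mapsto-j$ gives an automorphism exchanging the two parts, so the graph is arc-transitive. It remains to exclude case (2) of Fact \ref{graphs}. There the monodromy group of $P$ is the whole group of maps $i\mapsto u^ji+b$. An element which is not a translation has order three and at most three fixed points. So the $k$-cycle at infinity is a translation. Passing to the quotient of order three, we see that at least two branch cycles at finite points are not translations. The Hurwitz formula for $P$ gives
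$$k-1\ge2\cdot\frac{2(k-3)}3.$$
Hence $k\le9$, contrary to $k\ge13$.
\end{proof}

\begin{proposition}\label{cubic}
If $d>9$ and $C\subset\PP^3$ lies on an irreducible cubic surface $S:F=0$, then $s'(C)\le61$.
\end{proposition}

\begin{proof}
Let $p$ be a higher Segre point. If $p\in S$ or $n_p\ge4$, a general line joining $p$ to $C$ contains four points of $S$. Then $S$ is a cone with vertex $p$, and there is at most one such point. Let $\Sigma$ be the set of the other higher Segre points. We represent each $p\in\Sigma$ by a vector with $F(p)=1$.

For $p\in\Sigma$, let $F_p$ be the irreducible equation of the cone over $C$ with vertex $p$. It has degree $d/3>3$. By degree, $C$ is the complete intersection $F=F_p=0$. So for distinct $p,q\in\Sigma$ we have $F_q\equiv cF_p\pmod F$ with $c\ne0$. For a general vector $v$, put
$$A(x,y)=F(v+xp+yq),\quad P(x)=F_q(v+xp),\quad Q(y)=cF_p(v+yq).$$
Then $A$ divides $P(x)-Q(y)$. The polynomials $P,Q$ are non-constant, since an irreducible cone other than a plane has only one vertex.

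The polynomial $A$ defines the section of $S$ by a general plane through the line $\overline{pq}$, and this section is reduced. Suppose that it is reducible. Then it contains a line through a point of the finite set $S\cap\overline{pq}$. So $S$ is a cone with vertex on $\overline{pq}$, and $A=\prod_{i=1}^3(y-ax-b_i)$ with $a\ne0$ and distinct $b_i$. This gives $Q(ax+b_1)=Q(ax+b_2)$, which is impossible. Hence $A$ is irreducible.

Let $\tau$ be the symmetric trilinear form with $\tau(v,v,v)=F(v)$. The coefficient of $xy^2$ in $A$ is $3\tau(p,q,q)$, so Lemma \ref{factor} gives $|\tau(p,q,q)|^2\le1/3$.

We finish with a standard rank argument (see \cite{Alon}). The matrix $B=(\tau(p,q,q)^4)_{p,q\in\Sigma}$ has rank at most $\dim{\rm Sym}^4\CC^4=35$. Its diagonal entries are $1$, and its other entries have absolute value at most $1/9$. Every complex matrix satisfies $|{\rm tr}\,B|^2\le{\rm rank}(B)\sum|b_{pq}|^2$. With $N=|\Sigma|$, we obtain
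$$N^2\le35\left(N+\frac{N(N-1)}{81}\right).$$
Therefore $N\le60$.
\end{proof}

\section{The number of Segre points for curves of large degree}

\begin{theorem}\label{main}
Let $d\ge126$ be even. Then $s(C)\le d+1$. Equality holds if and only if $d=3m$ and $C$ is projectively equivalent to a smooth curve
$$xyz=w^3,\qquad x^m+y^m+z^m=cw^m$$
in $\PP^3$, where $c=0$ or $3\mid m$. The maximum of $s(C)$ is $d+1$ if $6\mid d$, and is $d$ otherwise.
\end{theorem}

\begin{proof}
Assume that $s(C)\ge d+1$, and write $s_2=s_2(C)$ and $s'=s'(C)$. By Proposition \ref{high}, $C$ is linearly normal in $\PP^3$. Let $G$ be as in Section 5. It permutes the higher Segre points. There are two possibilities.
\begin{itemize}
\item[(I)] $C$ lies on a surface of degree at most three. Then $s'\le1$ if it lies on a quadric, and $s'\le61$ by Proposition \ref{cubic} otherwise. So $s_2\ge d-60$.
\item[(II)] $C$ lies on no such surface. Then $\nu\le d/4+2$, and Proposition \ref{count} gives $s_2+2s'\le3d/2+4$.
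\end{itemize}
Since $s_2+s'\ge d+1$, in both cases
\begin{equation}\label{many}
s'\le d/2+3,\qquad s_2\ge d/2-2\ge61.
\end{equation}
So no group in the table of Fact \ref{groups} is a factor of $G$. If $G$ were monomial of rank four, then $s_2\le6m+4$ would give $m\ge10$ and $d\le12m+12$. This contradicts the inequality $d\ge2m^2$ from the proof of Theorem \ref{double}.

Next, we exclude the case $G=G_1\times G_2$ acting on $V_1\oplus V_2$ with $\dim V_i=2$. Let $N_i$ be the number of double Segre points on the line $\ell_i$ defined by $V_i$, with $N_1\ge N_2$. Then $s_2=N_1+N_2$ and $N_i\le|G_i|/2\le d/2$.

If $C$ lies on a quadric, then $s'=1$ and $N_1=N_2=d/2$. Both $G_i$ are then irreducible, so $G$ has no fixed point in $\PP^3$. But it fixes the unique higher Segre point, a contradiction. Hence $\nu\le d/3+1$. By \eqref{many} and the bound for lines in Proposition \ref{count},
$$N_1\ge d/4-1>30,\qquad N_2\ge s_2-\nu\ge d/6-3\ge18.$$
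So $G_1$ is monomial, with $m\ge N_1-2\ge d/4-3$.

The two lines $\ell_i$ contain at most $2\nu<d$ Segre points. So there is a higher Segre point $v_1+v_2$ with $0\ne v_i\in V_i$. Write $v_1=(x,y)$ in the monomial coordinates of $V_1$.

If $xy=0$, the matrices $\mathrm{diag}(\zeta,\zeta^{-1})\in G_1$ produce $m$ collinear higher Segre points. Then $d/2-6\le2m\le\nu\le d/3+1$, which is false.

Let $xy\ne0$. The determinant is injective on the stabilizer of $v_i$ in $G_i$, so $|G_iv_i|\ge|G_i|/2\ge N_i$. Since $(xy)^2$ is $G$-invariant, at most four vectors in the orbit of $v_1+v_2$ define the same point of $\PP^3$. Hence
$$s'\ge\frac{N_1N_2}4\ge\frac92\left(\frac d4-1\right)>\frac d2+3,$$
contrary to \eqref{many}.

Therefore $G$ has a monomial factor of rank three, and $s_2\le3m+4$. By \eqref{many},
$$m\ge19,\qquad d\le6m+12,\qquad s'\le3m+9.$$
Let $p=(x:y:z:w)$ be a higher Segre point. Let $D$ be the diagonal subgroup of $G(m,m,3)$, of order $m^2$. If at least three coordinates of $p$ are non-zero, its $D$-orbit has at least $m^2/3>3m+9$ points. This is impossible.

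If exactly two coordinates are non-zero, the $D$-orbit consists of $m$ collinear points, and the $G$-orbit has at least $3m$ points. In case (I) this contradicts $3m\ge s_2-4\ge d-64>61$. In case (II) it gives $2m\le\nu\le3m/2+5$, contrary to $m\ge19$.

So every higher Segre point is a coordinate point. Then $s'\le4$ and $d\le s_2+3\le3m+7$. By Lemma \ref{rankthree}, $d=3m$, $s_2\le d$, and $C$ is the curve \eqref{extremal}.

It remains to count the Segre points of a smooth curve \eqref{extremal}. The centres of the $3m$ reflections of $G(m,m,3)$ are Segre points. The first three coordinate points are double points of the cubic $xyz=w^3$. If one of them were a Segre point, the lines joining it to $C$ would lie in this cubic, which is not a cone. The projection of the cubic from $(0:0:0:1)$ is the quotient by $w\mapsto e^{2\pi i/3}w$. So this point is a Segre point exactly when that map preserves $C$, that is, when $c=0$ or $3\mid m$. This proves the bound and the description of equality.

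For $c=0$, the curve is the cyclic triple cover of the Fermat curve branched along the reduced divisor $xyz=0$, so it is smooth. Together with Example \ref{dihedral}, this proves the last assertion.
\end{proof}

Theorems \ref{linear} and \ref{main} give an effective form of Segre's theorem.

\begin{corollary}
A smooth non-degenerate curve of degree $d\ge125$ in $\PP^r$, $r\ge3$, has at most $d+1$ outer Segre points. This is attained whenever $6\mid d$.
\end{corollary}

\begin{proof}
Only the last assertion needs a comment. For even $m$, the reflection centres, such as $(1:-\zeta:0:0)$ with $\zeta^m=1$, do not lie on the curve \eqref{extremal}. Neither does $(0:0:0:1)$.
\end{proof}

\begin{remark}
The bound $d+1$ also fails in a small degree which is not exceptional in Theorem \ref{double}. The smooth curve $\sum x_i^3=\sum x_i^6=0$ in $\PP^3$ has degree $18$. Its Segre points include the $18$ reflection centres of $G(3,3,4)$ and the four coordinate points.
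\end{remark}

\end{document}
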